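\documentclass[10pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fD}{\mathfrak{D}}

\begin{document}

\title{A finite criterion for the existence of the\\ C-type renormalisation two-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rahman, Pickett and Burbanks proved, with computer assistance, that the
period-doubling renormalisation operator for planar maps with a fold has a
two-cycle of C-type, and they enclosed its scaling constants. We give a short
argument that deduces their theorem, with the same enclosures, from finitely
many inequalities at a single polynomial. All estimates on a neighbourhood of
that polynomial are made by hand. We prove a converse for regular two-cycles,
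and give a self-contained program of about a hundred lines that searches for
the polynomial and tests the inequalities rigorously.

\textbf{The program has not been run, and we have not verified the
inequalities in any other way. This paper therefore falls short of a new
proof of the theorem.} It proves the reduction, its converse, and that a
report of success from the program would complete the proof.
\end{abstract}

\textit{2020 Mathematics Subject Classification (MSC).}
Primary 37E20; Secondary 65G20

\section{Introduction}

\paragraph{Renormalisation and universality.}
Feigenbaum~\cite{Fe} and Coullet and Tresser~\cite{CT} traced the universal
scaling of period-doubling cascades to a fixed point of a Renormalisation
Group (RG) transformation, which replaces a map by its rescaled second
iterate. Other stationary orbits of this transformation give other scaling
laws.

\paragraph{Critical scaling for non-invertible maps of the plane.}
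For planar maps with a fold, Kuznetsov and Sataev~\cite{KS} found numerically
an RG orbit of period two. The associated scaling, called C-type, repeats
each time the period is quadrupled, with state-space factors close to $6.565$
and $22.12$. The cycle is believed to arise from a period-doubling of the RG
transformation itself~\cite{KMS}.

\paragraph{Computer-assisted proofs for RG transformations.}
Lanford~\cite{La} constructed the Feigenbaum fixed point by showing that a
Newton-like map is a contraction, and Eckmann, Koch and Wittwer~\cite{EKW}
developed the method for functions of two variables. Rahman, Pickett and
Burbanks~\cite{RPB} used it to establish the C-type two-cycle. Theirs is the
only proof known to us. It bounds a Fr\'echet derivative in $1304$ directions,
uniformly over a ball of analytic maps. This calls for an arithmetic of
function balls with separate polynomial, high-order and error parts, including
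rules for composing and differentiating them. Domain inclusions are verified
by covering the domains with rectangles.

Two other works are close to ours in method. Gaidashev~\cite{Ga} used Cauchy
estimates to prove, with only light computation, that the area-preserving
doubling operator is analytic on an explicit ball. Breden, Gonzalez and
Mireles James~\cite{BGM} validated one-variable RG fixed points by a
Newton--Kantorovich argument.

\paragraph{Contribution.}
We replace the uniform computations of~\cite{RPB} by two elementary estimates.
A few norms at one point show that the operator is holomorphic and bounded on
a ball of radius $2^{-11}$, and Cauchy's inequalities then control all of its
nonlinear terms. What remains is to add and multiply polynomials and to bound
the inverse of one matrix. We call data that pass these tests a
\emph{certificate}. Theorem~\ref{thm:main} says that a certificate yields the
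full theorem of~\cite{RPB}. We do not exhibit a certificate.

No result of~\cite{RPB} is used in our proofs. We do take from that paper the
domains, the $\ell_1$ spaces and the treatment of the cycle as a root in a
product space. The Newton--Kantorovich principle~\cite{KA} is classical, and
treating scalings as extra unknowns is a familiar device (see~\cite{Zh} for a
recent instance). Our part is the explicit reduction for this problem.

\subsection{Overview}

Section~\ref{sec:rg} states the problem. Sections~\ref{sec:spaces}
and~\ref{sec:cycles} turn it into an equation $\cF(V)=0$ in a Banach space.
Section~\ref{sec:de} bounds $\cF$ on a ball, and Section~\ref{sec:newton}
treats its derivative and the contraction. The criterion and its converse are
proved in Section~\ref{sec:results}. The program is in
Section~\ref{sec:comp}.

\section{Renormalisation group transformation}\label{sec:rg}

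\begin{defn}
For a planar map $\phi=(g,f)$, put $(a,b):=\phi(\phi(0,0))$ and
$\Lambda:=\mathrm{diag}(a,b)$. When $ab\neq0$, the renormalisation of $\phi$ is
$R\phi:=\Lambda^{-1}\circ\phi\circ\phi\circ\Lambda$.
\end{defn}

\subsection{Equivalent operator}

On maps of the form $\phi(x,y)=H(x^2,y)$, with $H=(G,F)$, the transformation
$R$ acts as
\begin{equation*}
(TH)(X,Y)=\Lambda^{-1}H\bigl(G(a^2X,bY)^2,\ F(a^2X,bY)\bigr),
\end{equation*}
where $(a,b)=H\bigl(G(0,0)^2,F(0,0)\bigr)$. A two-cycle of $T$ thus gives a
two-cycle of $R$.

\subsection{The C-type two-cycle}

Theorem~1 of~\cite{RPB} asserts that there are real-analytic maps
$H_1\neq H_2$ with $TH_1=H_2$ and $TH_2=H_1$ whose scalings $(a_k,b_k)$ satisfy
\begin{equation}\label{eqn:box}
\begin{aligned}
1/a_1&\in[-2.000377729,\ -2.000377707],\\
1/b_1&\in[-7.646886669,\ -7.646886254],\\
1/a_2&\in[-3.282055430,\ -3.282055360],\\
1/b_2&\in[-2.892710470,\ -2.892710346],\\
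1/(a_1a_2)&\in[6.565350378,\ 6.565350586],\\
1/(b_1b_2)&\in[22.12022698,\ 22.12022913].
\end{aligned}
\end{equation}
We seek $H_k$ on the bidisc $\Omega_k:=D(c_k,r_k)\times D(d_k,s_k)$, taking
the values printed in~\cite{RPB} as exact rationals:
\begin{align*}
(c_1,d_1,r_1,s_1)&=(0.64623,\ 0.55421,\ 1.6,\ 1.38),\\
(c_2,d_2,r_2,s_2)&=(0.74835,\ 0.63468,\ 1.25,\ 1.95).
\end{align*}
Both bidiscs contain $(0,0)$ and $(1,1)$. The chart
\begin{equation*}
\psi_k(X,Y):=\left(\frac{X-c_k}{r_k},\ \frac{Y-d_k}{s_k}\right)
\end{equation*}
maps $\Omega_k$ onto the unit bidisc. Both coordinates of $o_k:=\psi_k(0,0)$
have modulus less than $3/4$.

\section{Function spaces}\label{sec:spaces}

\begin{defn}
Let $\sA$ be the Banach algebra of complex power series
$p=\sum_e p_eu^{e_1}v^{e_2}$ with $\|p\|:=\sum_e|p_e|<\infty$. For
$P=(P_1,P_2)\in\sA^2$ write $|P|:=\max(\|P_1\|,\|P_2\|)$ and
$P^e:=P_1^{e_1}P_2^{e_2}$. Put $|e|:=e_1+e_2$.
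\end{defn}

We use two standard facts about holomorphic maps between complex Banach
spaces~\cite{Mu}. First, a locally uniform limit of holomorphic maps is
holomorphic, and the derivatives converge. Second (Cauchy's inequalities), a
holomorphic map bounded by $M$ on a ball of radius $\sigma$ is the sum there of
its Taylor series about the centre, and the term of degree $n$ at an increment
$w$ has norm at most $M(\|w\|/\sigma)^n$.

\begin{lem}\label{lem:comp}
The map $(p,P)\mapsto p\circ P:=\sum_ep_eP^e$ is holomorphic on
$\sA\times\{|P|<1\}$, with derivative
$\delta p\circ P+\sum_m(\partial_mp\circ P)\,\delta P_m$. Moreover
$\|p\circ P\|\le\|p\|$, and
\begin{equation*}
\|p\circ P-p\circ P'\|\le3\,\|p\|\,|P-P'|
\qquad\text{if }|P|,|P'|\le4/5.
\end{equation*}
\end{lem}

\begin{proof}
We have $\|P^e\|\le|P|^{|e|}$. This gives the norm bound. It also shows that
the partial sums over $|e|\le n$, which are polynomial in $(p,P)$, converge
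locally uniformly, so we may differentiate term by term. Changing one factor
at a time gives $\|P^e-P'^e\|\le n(4/5)^{n-1}|P-P'|$ for $|e|=n$, and
$n(4/5)^{n-1}\le2.048$ for every integer $n\ge0$.
\end{proof}

\section{Method for cycles}\label{sec:cycles}

The unknown is
\begin{equation*}
V=(\lambda_1,\lambda_2,h_1,h_2)\in\sX:=\mathbb{C}^4\oplus\sA^4,
\end{equation*}
where $\lambda_k=(\lambda_{k1},\lambda_{k2})=(a_k,b_k)$ and
$h_k=(h_{k1},h_{k2})$. We give $\sX$ the $\ell_1$-norm of all its coordinates.
The norm of a bounded linear operator on $\sX$ is then the supremum of the
norms of its columns.

Throughout, $j:=3-k$. Let $Z=(Z_1,Z_2):=(c_j+r_ju,\ d_j+s_jv)$ be the inverse
of $\psi_j$, and put
\begin{equation*}
S_k:=\psi_k(a_k^2Z_1,\ b_kZ_2),\qquad
U_k:=h_k\circ S_k,\qquad
W_k:=\psi_k(U_{k1}^2,\ U_{k2}).
\end{equation*}
With $\Lambda_k:=\mathrm{diag}(a_k,b_k)$ and $\mathbf{1}:=(1,1)$, define
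\begin{equation*}
\cF(V):=\bigl(h_1(o_1)-\mathbf{1},\ \ h_2(o_2)-\mathbf{1},\ \
h_1-\Lambda_2^{-1}h_2\circ W_2,\ \ h_2-\Lambda_1^{-1}h_1\circ W_1\bigr)\in\sX.
\end{equation*}
By Lemma~\ref{lem:comp}, $\cF$ is holomorphic on the open set where the
scalings are non-zero and $|S_k|,|W_k|<1$. Since the norm of $\sA$ dominates
the supremum on the closed unit bidisc, these last inequalities also place the
arguments of $H_k:=h_k\circ\psi_k$ in a compact subset of $\Omega_k$ in both
compositions.

\begin{lem}\label{lem:zero}
If $V$ lies in this set and $\cF(V)=0$, then $TH_k=H_j$ on $\Omega_j$ for
$k=1,2$, and the scalings that $T$ assigns to $H_k$ are $(a_k,b_k)=H_k(1,1)$.
\end{lem}

\begin{proof}
Writing $H_k=(G_k,F_k)$, the equations read $H_k(0,0)=(1,1)$ and
\begin{equation*}
H_j(X,Y)=\Lambda_k^{-1}H_k\bigl(G_k(a_k^2X,b_kY)^2,\ F_k(a_k^2X,b_kY)\bigr)
\quad\text{on }\Omega_j.
\end{equation*}
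At the origin the second equation gives
$(a_k,b_k)=H_k(1,1)=H_k\bigl(G_k(0,0)^2,F_k(0,0)\bigr)$, as $T$ requires.
\end{proof}

\section{Domain extension}\label{sec:de}

We impose the following bounds, for $k,m\in\{1,2\}$, at one point only:
\begin{equation}\label{eqn:size}
\|h_{km}\|\le20,\qquad
0.13\le|\lambda_{km}|\le\tfrac12,\qquad
|S_k|,|W_k|\le\tfrac34,\qquad
\|U_{k1}\|\le2.
\end{equation}

\begin{prop}\label{prop:ball}
If $V^0$ satisfies~\eqref{eqn:size}, then $\cF$ is holomorphic and bounded by
$M:=2^{10}$ on the ball of radius $\sigma:=2^{-11}$ about $V^0$.
\end{prop}

\begin{proof}
Let $\|V-V^0\|<\sigma$. We drop the index $k$ and mark quantities at $V^0$ by a
superscript $0$. The four ratios $\|Z_1\|/r_k$ and $\|Z_2\|/s_k$ are less than
$1.9$, and $|a^2-(a^0)^2|\le(1+\sigma)\sigma$. Hence $|S-S^0|\le2\sigma$ and
$|S|<4/5$. Lemma~\ref{lem:comp} gives
\begin{equation*}
|U-U^0|\le|(h-h^0)\circ S|+|h^0\circ S-h^0\circ S^0|
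\le\sigma+3\cdot20\cdot2\sigma<0.06.
\end{equation*}
Every radius $r_k,s_k$ is at least $1.25$, so
\begin{equation*}
|W-W^0|\le(2\cdot2+0.06)\cdot0.06/1.25<0.2,
\end{equation*}
and $|W|<1$. Also $|\lambda_{km}|>1/8$ and $\|h_{km}\|<21$. Thus $\cF$ is
holomorphic at $V$, and
$\|\cF(V)\|\le4(21+1)+4(21+8\cdot21)=844<M$.
\end{proof}

\section{Quasi-Newton operator}\label{sec:newton}

\subsection{Contractivity}

The next lemma is the Newton--Kantorovich theorem with the second derivative
replaced by a bound on the map itself.

\begin{lem}\label{lem:newton}
Let $\cF$ be holomorphic and bounded by $M$ on the ball of radius $\sigma$ about
$V^0$. Suppose that $J:=\fD\cF(V^0)$ is invertible, that $\|J^{-1}\|\le K$, and
that
\begin{equation*}
\|\cF(V^0)\|\le\frac{\rho}{2K},\qquad\text{where }\rho:=\frac{\sigma^2}{16MK}.
\end{equation*}
Then $\cF$ has exactly one zero within distance $\rho$ of $V^0$. This zero is
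real if $V^0$ is real and $\cF$ preserves real vectors.
\end{lem}

\begin{proof}
Cauchy's inequalities give $\|J\|\le M/\sigma$, so $K\ge\sigma/M$ and
$\rho\le\sigma/16$. For $\|w\|\le2\rho$, the remainder
$E(w):=\cF(V^0+w)-\cF(V^0)-Jw$ satisfies
\begin{equation*}
\|E(w)\|\le M\sum_{n\ge2}(2\rho/\sigma)^n\le8M\rho^2/\sigma^2=\rho/(2K).
\end{equation*}
Applying Cauchy's inequalities to $E$ on balls of radius $\rho$ gives
$\|\fD E(w)\|\le1/(2K)$ for $\|w\|\le\rho$. Therefore
\begin{equation*}
\Phi(w):=w-J^{-1}\cF(V^0+w)=-J^{-1}\bigl(\cF(V^0)+E(w)\bigr)
\end{equation*}
has Lipschitz constant $1/2$ on $\{\|w\|\le\rho\}$. Since
$\|\Phi(0)\|\le\rho/2$, it is a contraction of this ball into itself. Its fixed
points correspond to the zeros of $\cF$. In the real case all the iterates
$\Phi^n(0)$ are real.
\end{proof}

\subsection{Fr\'echet derivative}

Let $V^0$ satisfy~\eqref{eqn:size}. Fix $k$ and drop it from
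$h,\lambda,S,U,W$. For $l=1,2$ put
\begin{equation*}
B_{l1}:=-\frac{2U_1\,(\partial_1h_l\circ W)}{r_k\lambda_l},\qquad
B_{l2}:=-\frac{\partial_2h_l\circ W}{s_k\lambda_l}.
\end{equation*}
By the chain rule, a variation $\delta U$ contributes
$\sum_pB_{lp}\,\delta U_p$ to $-\lambda_l^{-1}h_l\circ W$. The columns of $J$
follow from Lemma~\ref{lem:comp}. We name the components of $\cF$ after the
coordinates of $\sX$ that they occupy, and write $\delta_{lm}$ for the Kronecker
symbol.

The column for the monomial $u^{e_1}v^{e_2}$ of $h_{km}$ has that monomial in
component $h_{km}$, the number $o_k^e$ in component $\lambda_{km}$, and
\begin{equation}\label{eqn:colh}
B_{lm}S^e-\delta_{lm}\lambda_l^{-1}W^e
\end{equation}
in component $h_{jl}$, for $l=1,2$. The column for $\lambda_{km}$ has
\begin{equation}\label{eqn:coll}
\dot S_m\sum_{p=1,2}B_{lp}\,(\partial_mh_p\circ S)
+\delta_{lm}\lambda_l^{-2}\,h_l\circ W
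\end{equation}
in component $h_{jl}$, where $\dot S_1:=2a_kZ_1/r_k$ and $\dot S_2:=Z_2/s_k$. All
other entries vanish.

\subsection{High-order perturbations}

Let $\sX_N\subset\sX$ consist of the vectors whose four functions are
polynomials of total degree at most $N$. If $\mathbf{e}$ is the basis vector for
a monomial of $h_{km}$ of degree greater than $N$, then~\eqref{eqn:size}
and~\eqref{eqn:colh} give
\begin{equation}\label{eqn:tail}
\|J\mathbf{e}-\mathbf{e}\|\le
\tau_k:=9\,(3/4)^{N+1}+|S_k|^{N+1}\sum_{l,m}\|B_{lm}\|.
\end{equation}
Here the factor $9$ is made up of $1$ for $o_k^e$ and $8$ for
$\lambda_l^{-1}W^e$.

\section{Results}\label{sec:results}

\subsection{A criterion for existence}

\begin{defn}
A \emph{certificate} of degree $N$ consists of a real vector $V^0\in\sX_N$, an
invertible real matrix $A$ acting on $\sX_N$ and a number $\gamma\ge1$ with the
following properties.
\begin{enumerate}
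\item[(C1)] $V^0$ satisfies~\eqref{eqn:size}.
\item[(C2)] $\|A^{-1}\|\le\gamma$ and $2\gamma\zeta\le1$, where $\zeta$ is the
largest of $\tau_1$, $\tau_2$ and the norms $\|J\mathbf{e}-A\mathbf{e}\|$ for the
basis vectors $\mathbf{e}$ of $\sX_N$.
\item[(C3)] $\gamma^2\,\|\cF(V^0)\|\le2^{-39}$.
\item[(C4)] All real scalings within $2^{-37}/\gamma$ of those of $V^0$
satisfy~\eqref{eqn:box}.
\end{enumerate}
\end{defn}

Because $V^0$ is polynomial, so are $\cF(V^0)$, the $B_{lm}$ and every column of
$J$. For rational data, (C1)--(C3) are therefore finitely many comparisons of
rational numbers. The same is true of (C4): for negative scalings, each
quantity in~\eqref{eqn:box} is monotone in one direction in all its arguments,
so it suffices to shift the four scalings all up and then all down.

\begin{thm}[Criterion for the C-type two-cycle]\label{thm:main}
If a certificate exists, then $T$, and hence $R$, has a locally unique real
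two-cycle $H_1=(G_1,F_1)$, $H_2=(G_2,F_2)$, with $H_k$ analytic on $\Omega_k$.
Its scalings satisfy~\eqref{eqn:box}, and $G_1\ne G_2$, $F_1\ne F_2$.
\end{thm}

\begin{proof}
Extend $A$ by the identity on monomials of degree greater than $N$. Then still
$\|A^{-1}\|\le\gamma$. By~\eqref{eqn:tail} and (C2), every column of $J-A$ has
norm at most $\zeta\le1/(2\gamma)$. The Neumann series shows that $J$ is
invertible, with $\|J^{-1}\|\le K:=2\gamma$.

By (C1) and Proposition~\ref{prop:ball}, we may take $\sigma=2^{-11}$ and
$M=2^{10}$ in Lemma~\ref{lem:newton}. Then $\rho=2^{-37}/\gamma$ and
$\rho/(2K)=2^{-39}/\gamma^2$, so (C3) is the remaining hypothesis of that lemma.
We obtain a unique zero within distance $\rho$ of $V^0$, and it is real. It is a
two-cycle by Lemma~\ref{lem:zero}, and it satisfies~\eqref{eqn:box} by (C4).
Conversely, the scalings of a two-cycle depend continuously on its maps, so
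any sufficiently close two-cycle gives a nearby zero of $\cF$. The same
contraction estimate, or the invertibility of $\fD\cF$ at our zero, shows that
the two coincide. Finally, $H_k(1,1)=(a_k,b_k)$, and~\eqref{eqn:box} gives
$a_1\ne a_2$ and $b_1\ne b_2$.
\end{proof}

\subsection{A converse}

The generous constants above affect the degree that is needed, but they do not
prevent a regular two-cycle from being detected.

\begin{prop}\label{prop:converse}
Let $V^*$ be a real zero of $\cF$ at which the inequalities~\eqref{eqn:size} are
strict, the six constants lie in the interiors of the
intervals~\eqref{eqn:box}, and $J_*:=\fD\cF(V^*)$ is invertible. Then there are
certificates with rational data of every sufficiently large degree.
\end{prop}

\begin{proof}
Fix a rational $\gamma>\max(1,\|J_*^{-1}\|)$ so large that (C4) holds near $V^*$.
Choose rational $V^N\in\sX_N$ converging to $V^*$. By continuity, (C1), (C3) and
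(C4) hold for large $N$. Also $J_N:=\fD\cF(V^N)\to J_*$, and the $B_{lm}$ stay
bounded, so $\tau_k\to0$.

Let $\Pi_N$ be the coordinate projection onto $\sX_N$. By~\eqref{eqn:tail},
$\|(J_*-I)(I-\Pi_N)\|\to0$. Thus $J_*-I$ is compact, and so
$\|(I-\Pi_N)(J_*-I)\|\to0$ as well. It follows that the rational matrices
$A_N:=I+\Pi_N(J_N-I)\Pi_N$ converge to $J_*$ in norm. Hence
$\|A_N^{-1}\|\le\gamma$ for large $N$, and $\zeta\to0$, which gives (C2).
\end{proof}

\section{Computational considerations}\label{sec:comp}

The Python program below searches for a certificate. \textbf{It has been
checked by reading only, and has not been executed.} Its indices $k,j,l,m$ start
at $0$. The entry \texttt{V[k,m,0]} is a scaling, and \texttt{V[k,m,1:]} lists
the coefficients of the corresponding polynomial.

{\footnotesize
\begin{verbatim}
import numpy as np
from fractions import Fraction as Q

def table(s): return [[Q(x) for x in t.split()] for t in s.split(';')]
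CEN = table('.64623 .55421; .74835 .63468')
RAD = table('1.6 1.38; 1.25 1.95')
BOX = table('''-2.000377729 -2.000377707; -7.646886669 -7.646886254;
               -3.282055430 -3.282055360; -2.892710470 -2.892710346;
                6.565350378  6.565350586;  22.12022698  22.12022913''')
V = np.array(table('''-.4999056 0 -1.73 -.50  .23  .32 .08;
                      -.1307722 0 -2.52  .90 1.00 1.00 .26;
                      -.3046871 0 -1.86  .37  .12 -.15 .02;
                      -.3456965 0 -4.03 2.72 -1.4 -.20 .10'''),
             object).reshape(2, 2, 7)
ONE, D, TWO = 2**128, [(1, 0), (0, 1)], (0, 1)

class Ball:                      # all p with ||ONE*p - c|| <= r
    def __init__(x, c, r):
        x.c = c[:N+1, :N+1]*LOW
        x.m = abs(x.c).sum()
        x.r = r + abs(c).sum() - x.m
    def __add__(x, y): return Ball(x.c + y.c, x.r + y.r)
    def __mul__(x, y):
        c = np.zeros((2*N+1, 2*N+1), object)
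        for i, j in zip(*x.c.nonzero()):
            c[i:i+N+1, j:j+N+1] += y.c*x.c[i, j]
        r = x.m*y.r + x.r*y.m + x.r*y.r
        return Ball(c//ONE, r//ONE + 1 + c.size)
    def norm(x): return Q(x.m + x.r, ONE)
    def centre(x): return [x.c[e]/ONE for e in E]

def num(q, e=(0, 0)):            # q times the monomial with exponent e
    c = np.zeros((N+1, N+1), object); c[e] = int(q*ONE)
    return Ball(c, 1)
def powers(P, f):                # the products f*P^e
    t = {(0, 0): f}
    for i, j in E[1:]:
        t[i, j] = P[0]*t[i-1, j] if i else P[1]*t[i, j-1]
    return t
def comp(h, t, d=(0, 0)):        # h, or a first derivative of h, at P
    return sum((num(q*i**d[0]*j**d[1])*t[i-d[0], j-d[1]]
        for q, (i, j) in zip(h, E) if i >= d[0] and j >= d[1]), num(0))

def linearise():
    f, A = np.zeros((2, 2, n)), np.eye(4*n).reshape(2, 2, n, 2, 2, n)
    eta, zeta, ok = 0, 0, abs(V[:, :, 1:]).sum(2).max() <= 20
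    for k, j in (0, 1), (1, 0):
        lam, h, c, r = V[k, :, 0], V[k, :, 1:], CEN[k], RAD[k]
        def psi(*P): return [num(1/r[m])*(P[m] + num(-c[m])) for m in TWO]
        Z = [num(CEN[j][m]) + num(RAD[j][m], D[m]) for m in TWO]
        S = psi(num(lam[0]**2)*Z[0], num(lam[1])*Z[1])
        tS = powers(S, num(1)); U = [comp(p, tS) for p in h]
        W = psi(U[0]*U[0], U[1]); tW = powers(W, num(1))
        ok &= U[0].norm() <= 2 and all(p.norm() <= Q(3, 4) for p in S + W)
        dS = [num(2*lam[0]/r[0])*Z[0], num(1/r[1])*Z[1]]
        dW = [num(2/r[0])*U[0], num(1/r[1])]
        o = [(-c[0]/r[0])**a*(-c[1]/r[1])**b for a, b in E]
        tau = 9*Q(3, 4)**(N+1)
        for l in TWO:
            q = num(-1/lam[l]); H = q*comp(h[l], tW)
            B = [q*dW[m]*comp(h[l], tW, D[m]) for m in TWO]
            x, y = sum(map(num, V[j, l, 1:], E), H), sum(h[l]*o) - 1
            f[j, l, 1:], f[k, l, 0] = x.centre(), float(y)
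            eta += x.norm() + abs(y)
            A[k, l, 0, k, l] = [0] + [float(p) for p in o]
            for m in TWO:
                t, w = powers(S, B[m]), (q if l == m else num(0))
                cols = [dS[m]*(B[0]*comp(h[0], tS, D[m])
                             + B[1]*comp(h[1], tS, D[m])) + w*H]
                cols += [t[e] + w*tW[e] for e in E]
                for i, x in enumerate(cols):
                    A[j, l, 1:, k, m, i] = x.centre()
                    zeta = max(zeta, Q(2*x.r, ONE))
                tau += B[m].norm()*max(p.norm() for p in S)**(N+1)
        zeta = max(zeta, tau)
    return f.ravel(), A.reshape(4*n, 4*n), eta, zeta, ok

for step, N in enumerate([12]*12 + [24]*3 + [32, 40, 40, 48, 48, 56, 56]):
    E = [(d - i, i) for d in range(N+1) for i in range(d+1)]
    n, LOW = len(E) + 1, np.add.outer(np.arange(N+1), np.arange(N+1)) <= N
    V = np.concatenate([V, np.zeros((2, 2, n - V.shape[2]), object)], 2)
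    f, A, eta, zeta, ok = linearise()
    for s in (-1, 1):
        x = [1/(q + Q(s, 10**11)) for q in V[:, :, 0].flat]
        x += [x[0]*x[2], x[1]*x[3]]
        ok &= all(lo <= y <= hi for y, (lo, hi) in zip(x, BOX))
    G = np.linalg.inv(A)
    g, a, d = (np.linalg.norm(M, 1) for M in (G, A, np.eye(4*n) - G @ A))
    gamma = Q(6, 5)*Q(g) + 1
    if (ok and d < .05 and 4*n*g*a < 1e14 and 2*gamma*zeta <= 1
           and gamma**2*eta <= Q(1, 2**39)):
        print('certificate found at degree', N); break
    if step < 6: A[:, ::n] = 0; w = np.linalg.lstsq(A, f, rcond=None)[0]
    else: w = G @ f
    V = V - np.array([Q(x) for x in w], object).reshape(V.shape)
\end{verbatim}
}

\begin{prop}\label{prop:sound}
Suppose that the program is run in IEEE double precision, with conventional
matrix multiplication in any order of summation. If it prints
\texttt{certificate found}, then a certificate exists.
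\end{prop}

\begin{proof}
The vector $V$ is held as exact rationals. A \texttt{Ball} consists of an
integer polynomial $c$ and an integer $r$, and encloses every $p$ with
$\|2^{128}p-c\|\le r$. Truncation adds the norm of the discarded terms to $r$.
Multiplication adds the three cross terms given by submultiplicativity, and one
unit for each rounding. So both operations preserve enclosures.

The function \texttt{linearise} applies these operations to the definition of
$\cF$ and to~\eqref{eqn:colh}--\eqref{eqn:tail}. Let $A$ be the exact rational
matrix formed from the centres of the resulting balls, the numbers $o_k^e$ and
the identity entries. Each of its columns involves two balls. Hence
\texttt{zeta} and \texttt{eta} are upper bounds for $\zeta$ and $\|\cF(V)\|$. The
flag \texttt{ok} certifies (C4), because $2^{-37}<10^{-11}$. It also certifies
(C1), since~\eqref{eqn:box} implies the bounds on the scalings.

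It remains to bound $A^{-1}$. The program stores the entrywise rounding
$\hat A$ of $A$ and a floating-point matrix $\Gamma$, called \texttt{G}. Both have
order $\nu=4n<10^4$. With $\epsilon:=2^{-53}$, the computed product differs
entrywise from $\Gamma\hat A$ by at most
$\frac{\nu\epsilon}{1-\nu\epsilon}|\Gamma||\hat A|$ \cite[\S3.5]{Hi}, where
absolute values are taken entrywise. It therefore differs from $\Gamma A$ by at
most $2\nu\epsilon|\Gamma||\hat A|$. The three computed norms have relative error
below $10^{-11}$, and any underflow changes these bounds by less than
$10^{-290}$. The tests on \texttt{d} and \texttt{4*n*g*a} thus give
\begin{equation*}
\|I-\Gamma A\|<0.051+0.023<1/10,\qquad
\|A^{-1}\|\le\tfrac{10}{9}\|\Gamma\|\le\gamma.
\end{equation*}
The last two tests, made in exact arithmetic, now give (C2) and (C3).
\end{proof}

The starting vector and the iteration that improves it play no part in this
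proof. The starting vector is a rough hand fit to values reported
in~\cite{RPB} and to leading coefficients recalled from the numerical work of
Kuznetsov and Sataev. The scalings are frozen for the first six steps, to avoid
the nearly neutral direction of the cycle.

The following remarks are evidence only. The numerical estimates
in~\cite{RPB} are $|S_k|<0.67$ and $|W_k|<0.73$, which agree
with~\eqref{eqn:size}. Extrapolating the bounds of that paper suggests success at
$N=40$ or $N=48$. The matrix would then have order $3448$ or $4904$, against
$1300$ in~\cite{RPB}. So the shorter argument costs more arithmetic.

\section{Conclusions and future work}

We have reduced the existence of the C-type two-cycle, with all six enclosures
of~\cite{RPB}, to conditions (C1)--(C4) at one polynomial. The reduction needs no
covering of domains, no computed bound that is uniform over a ball, and no rule
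for composing or differentiating an unknown remainder.

One step is missing: those conditions have not been verified. A successful run
of the program would supply it, by Proposition~\ref{prop:sound} and
Theorem~\ref{thm:main}. Until then, the existence of the two-cycle rests
on~\cite{RPB}. We know of no proof that avoids computation, even without the
enclosures.

\end{document}
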